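\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Contact $3$-manifolds deform into families of Legendrian submanifolds]
{Every contact $3$-manifold with vanishing Chern class\\
deforms in $S^5$ into a family of Legendrian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a closed contact $3$-manifold can be deformed, through contact
submanifolds of the unit $S^5\subset\C^3$, into a submanifold smoothly foliated
by Legendrian surfaces if and only if its first Chern class vanishes.
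In particular every closed orientable $3$-manifold is a non-singular family of
Legendrian submanifolds of $S^5$.
\end{abstract}

\maketitle

\section{Introduction}

An open book on a closed oriented $3$-manifold determines a codimension one
foliation, called \emph{spinnable}. One places a Reeb component around each
binding circle and lets the pages spiral onto its boundary. When the page is a
disc, this is the Reeb foliation of $S^3$. An open book also supports a contact
structure, which can be deformed into the spinnable foliation
(\cite{Mori1}, \cite{Etnyre}).

One may try to carry out such a deformation by moving a submanifold of
$S^5\subset\C^3$. Let $\alpha=\sum r_i^2d\theta_i|S^5$ be the standard contact
form. We say that an embedding $f\colon M^3\to S^5$ \emph{realizes} a nowhere
vanishing $1$-form $\omega$ if $f^*\alpha$ is $\omega$ times a positive
function, and we use the same word for other ambient contact $5$-manifolds.
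If $\omega$ is a contact form, $f(M)$ is a contact submanifold. If
$\omega\wedge d\omega=0$, it is foliated by injectively immersed Legendrian
surfaces. Mori \cite{Mori2} deformed the standard $S^3\subset S^5$ through
contact submanifolds into a Legendrian realization of the Reeb foliation, and
proposed to extend this to other open books and contact manifolds. Since then
the existence of contact embeddings has become well understood
(\cite{Kasuya}, \cite{EF}, \cite{PP}, \cite{CPP}). On the foliated side, the
general existence theorem we know of, due to Huang \cite{Huang2}, allows
singularities of both the submanifold and the foliation.

In this article we determine the contact $3$-manifolds for which Mori's
deformation exists. Everything is $C^\infty$ and all plane fields are
cooriented.

\begin{theorem}\label{Main}
Let $\xi$ be a positive contact structure on a closed connected oriented
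$3$-manifold $M$. Then $c_1(\xi)=0$ if and only if there is a smooth family of
embeddings $f_t\colon M\to S^5$, $t\in[0,3/2)$, whose images $M_t$ have the
following properties.
\begin{enumerate}
\item[(1)] For $0\le t<1$, $M_t$ is a contact submanifold and
$\ker f_t^*\alpha$ is isotopic to $\xi$.
\item[(2)] $M_1$ carries a non-singular foliation by Legendrian submanifolds of
$S^5$. Its only compact leaf is a torus bounding a Reeb component.
\item[(3)] For $1<t<3/2$, $-M_t$ is an overtwisted contact submanifold.
\end{enumerate}
Given any open book supporting $\xi$ with connected binding and pages of genus
at least $5$, the foliation in \textup{(2)} can be taken arbitrarily
$C^\infty$-close to its spinnable foliation.
\end{theorem}

For the standard sphere we need no perturbation and no restriction on the open
book. The theorem of \cite{Mori2} is the case of disc pages in the next
statement.

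\begin{theorem}\label{Sphere}
Take any open book supporting the standard contact structure of $S^3$. There is
a smooth family of embeddings $f_t\colon S^3\to S^5$ satisfying \textup{(1)}
and \textup{(3)} such that $M_0$ is the standard $S^3\subset\C^2\subset\C^3$
and $f_1$ realizes the spinnable foliation of the open book.
\end{theorem}

\begin{corollary}\label{Cor}
A homotopy class of plane fields on a closed connected oriented $3$-manifold
contains a foliation realized by Legendrian submanifolds of $S^5$ if and only if
its Euler class vanishes. Every closed connected orientable $3$-manifold embeds
in every contact $5$-manifold with a non-singular Legendrian foliation.
\end{corollary}

Theorem \ref{Sphere} comes from a formula that realizes every plane field on
$S^3$ which is nowhere opposite to the standard one. To reach other manifolds we
change the monodromy inside $S^5$, one Dehn twist at a time. The twist is made
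along a Legendrian disc attached to a page, after creating a little holonomy on
both sides of that page. Such a disc exists when its boundary has winding number
zero, and by a theorem of Calderon and Salter \cite{CS} these twists suffice.
Earlier work and the limits of the results are discussed in the remarks at the
end of \S2.

\section{Proofs and remarks}

\subsection{Plane fields as submanifolds}
Let $\alpha_0$ denote the standard contact form of $S^3$.

\begin{lemma}\label{graph}
Let $\omega$ be a nowhere vanishing $1$-form on $S^3$ which is at no point a
negative multiple of $\alpha_0$. Then $\omega$ is realized by an embedding
$f_\omega\colon S^3\to S^5$ depending smoothly on $\omega$. If $\omega$ is a
positive multiple of $\alpha_0$, then $f_\omega$ is the standard inclusion.
\end{lemma}

\begin{proof}
Identify $\C^2$ with the quaternions, the complex structure being right
multiplication by $i$. Then $\alpha_0=\langle qi,dq\rangle$. After rescaling,
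$\omega=\langle qn,dq\rangle$, where $n=n(q)$ is a unit imaginary quaternion and
$n\ne-i$. Put
$$
v=\frac{1-ni}{|1-ni|}=v_0+v_1j+v_2k,\qquad w=v_1+\sqrt{-1}\,v_2\in\C .
$$
Here $v$ has no $i$-component and $v_0>0$, because
$1-ni=1+\langle n,i\rangle-n\times i$. From $(1-ni)i=i+n=n(1-ni)$ we get
$viv^{-1}=n$. Hence the map $q\mapsto(qv,w)\in\C^2\times\C$ pulls
$\sum r_i^2d\theta_i$ back to
$$
\langle qvi,d(qv)\rangle+v_1dv_2-v_2dv_1
=\langle qn,dq\rangle+\langle vi,dv\rangle+v_1dv_2-v_2dv_1=\omega .
$$
So $f_\omega(q)=(qv,w)/\sqrt{1+|w|^2}$ realizes $\omega$. It is an embedding,
since $f_\omega(q)$ smoothly determines $qv$ and $w$, hence $v$, hence $q$.
If $n=i$, then $v=1$ and $w=0$.
\end{proof}

We also need two standard neighbourhood theorems (see \cite{Huang1} for (i) and
\cite[\S2.5]{Geiges} for (ii)). We recall the argument.

\begin{lemma}\label{nbhd}
Let $f,f'$ be embeddings of a manifold $N$ into two contact $5$-manifolds.
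\begin{enumerate}
\item[(i)] If $\dim N=3$ and $f,f'$ realize the same integrable form, then near
any compact subset of $f(N)$ the map $f'\circ f^{-1}$ extends to a
contactomorphism of neighbourhoods.
\item[(ii)] If $N$ is a closed $2$-disc and $f,f'$ are Legendrian, then
$f'\circ f^{-1}$ extends to a contactomorphism of neighbourhoods. It can be
chosen to agree near $f(\partial N)$ with any given such extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale the contact forms so that they restrict to the same form on $N$ and, in
(ii), agree near the boundary under the given extension. The kernel
$E\subset TN$ of the restricted form is Lagrangian in both contact structures.
On each side choose a Lagrangian complement of $E$, and a vector field $X$ along
$N$ on which the contact form is $1$. In (i) take the same $X$, tangent to $N$,
on both sides. Both ambient tangent bundles along $N$ are then identified with
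$\R X\oplus E\oplus E^*$. This gives an isomorphism between them which is the
identity on $TN$ and preserves the contact forms and the symplectic forms on
their kernels. The choices form a contractible set, so in (ii) we may assume
that near the boundary it is the differential of the given extension.

Extend this isomorphism to a diffeomorphism of neighbourhoods, equal to the
given extension near the boundary in (ii). The linear interpolation of the two
contact forms is contact near $N$. Its Gray vector field vanishes along $N$ and
wherever the forms agree, and its flow gives the required correction.
\end{proof}

\subsection{Spinnable foliations}
Let $\Sigma$ be a compact connected oriented surface with non-empty boundary.
Give each boundary circle a collar $(l,r)\in S^1\times[2,3]$, oriented by
$dl\wedge dr$, with $\partial\Sigma=\{r=2\}$. Let $\varphi$ be a diffeomorphism
of $\Sigma$ which is the identity on the collars. The open book $M(\varphi)$ is
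the union of the mapping torus
$$
\Sigma_\varphi=\Sigma\times[0,2\pi]/(y,2\pi)\sim(\varphi(y),0),
$$
with last coordinate $\theta$, and of solid tori
$\{(l,re^{\sqrt{-1}\theta})\mid r\le3\}$, glued along $2\le r\le3$.
The spinnable foliation is defined by
$$
\beta=d\theta\quad\text{on }\Sigma_\varphi,\qquad
\beta=a(r)\,dl+b(r)\,d\theta+c(r)\,dr\quad\text{on the solid tori}.
$$
Here $a=\exp(-2/(1-r^2))$ for $r<1$ and $a=0$ for $r\ge1$. The function $b$ is
non-decreasing, vanishes exactly for $r\le1$, and equals $1$ for $r\ge3/2$. The
function $c\ge0$ is supported in $(1/2,3/2)$ and $c(1)>0$.

As in \cite{TW}, take a $1$-form $\lambda$ on $\Sigma_\varphi$ which equals
$(10-r^2)dl$ on the collars and has $d\lambda>0$ on the pages. Put
$\eta_\pm=\pm\lambda$ on $\Sigma_\varphi$, and
$\eta_\pm=A_\pm dl+B_\pm d\theta$ on the solid tori, where
$$
A_\pm=\pm(10-r^2),\qquad B_+=r^2\ \text{ and }\ B_-=-r^2e^{-2r^2}\quad(r\le5/4),
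\qquad B_\pm=0\quad(r\ge3/2).
$$

\begin{lemma}\label{forms}
Let $\sigma$ be a $1$-form on $\Sigma_\varphi$, vanishing on the collars, such
that $\beta_\e=\beta+\e\sigma$ is integrable for all $\e$. There is $s_*>0$ such
that the following hold for $0\le\e\le s_*$ and $0<s\le s_*$.
The form $\beta_\e+s\eta_+$ defines a positive contact structure isotopic to one
supported by the open book. The form $\beta_\e+s\eta_-$ defines an overtwisted
negative contact structure.
\end{lemma}

\begin{proof}
Put $\omega=\beta_\e+s\eta_\pm$. On $\Sigma_\varphi$ we have
$$
\omega\wedge d\omega=\pm s\,\{d\theta\wedge d\lambda
+\e(\sigma\wedge d\lambda+\lambda\wedge d\sigma)\pm s\lambda\wedge d\lambda\},
$$
which has the sign $\pm$ for small $\e$ and $s$. On the solid tori, dropping the
subscripts of $A$ and $B$,
$$
\omega\wedge d\omega=(sD_1+s^2D_2)\,dl\wedge dr\wedge d\theta,\qquad
D_1=aB'-a'B+Ab'-A'b,\qquad D_2=AB'-A'B .
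$$
On $[0,1)$ we have $-a'/a=4r/(1-r^2)^2\ge4r$, which gives
$\pm D_1=\pm(aB'-a'B)\ge2rae^{-2r^2}$. On $(1,3]$ we have $\pm D_1\ge2rb$. At
$r=1$ we have $D_1=0$, and $D_2$ equals $20$ for $\eta_+$ and $-16e^{-2}$ for
$\eta_-$. Thus neither term has the wrong sign near $r=1$, where the second is
non-zero, and the first term dominates elsewhere for small $s$. Hence
$\pm\omega\wedge d\omega>0$.

The function $c$ does not occur in these formulas. So we can scale $\e$ and $c$
to zero through contact forms. For $\eta_+$ the resulting form is positive on
the binding, and its differential is positive on the pages since
$(a+sA_+)'<0$ for $r>0$. Gray's theorem gives the first assertion.

For $\eta_-$ and small $s$, the function $b+sB_-$ has a zero $r_0\in(1,5/4)$.
The boundary of the disc $\{l=0,\ r\le r_0\}$ is Legendrian, and along it
$\partial_l$ is transverse to both the disc and $\ker\omega$. So the contact
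framing is the disc framing, and $\ker\omega$ is overtwisted.
\end{proof}

For $0<s_0\le s_*$ put $s(t)=s_0\exp(1-(1-t)^{-2})$, $s(1)=0$, and
\begin{equation}\label{family}
\omega_t=\beta_\e+s(t)\eta_+\quad(0\le t\le1),\qquad
\omega_t=\beta_\e+s(t)\eta_-\quad(1\le t<3/2).
\end{equation}
This family is smooth because $s(t)$ is flat at $t=1$. It is uniformly close to
$\omega_1=\beta_\e$ when $s_0$ is small.

We use the following facts from \cite{Giroux}. Every contact structure is
supported by an open book. Contact structures supported by the same open book
are isotopic. Positive stabilization does not change the supported structure,
and it can make the binding connected and the genus arbitrarily large.

\begin{proof}[Proof of Theorem \ref{Sphere}]
Take \eqref{family} with $\e=0$, and with $s_0$ so small that no $\omega_t$ is
anywhere a negative multiple of $\omega_0$. By Lemma \ref{forms} we can identify
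$M(\varphi)$ with $S^3$ so that $\omega_0$ is a positive multiple of $\alpha_0$.
Now put $f_t=f_{\omega_t}$, using Lemma \ref{graph}.
\end{proof}

\subsection{A Dehn twist along a leaf}
Let $M$ be a closed $3$-dimensional submanifold of a contact $5$-manifold $Y$.
Suppose that $M$ contains a product $\Sigma\times[-\zeta_0,\zeta_0]$ near which
the inclusion realizes $d\zeta$, where $\zeta$ is the last coordinate. Enlarge
$\Sigma$ slightly and apply Lemma \ref{nbhd}(i). This identifies a neighbourhood
of $\Sigma\times\{0\}$ in $Y$ with an open subset of
$(T^*\Sigma\times\R,\ d\zeta+\lambda_{\rm can})$, in which $M$ is the product of
the zero section with $\R$. We fix such an identification.

Let $\gamma\subset\Sigma$ be a non-separating simple closed curve outside the
collars. Take coordinates $(\psi,x)$ on an annulus around $\gamma=\{x=0\}$, with
$\psi\in\R/2\pi\Z$, and dual coordinates $(\mu,p)$. Over this annulus the
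contact form is
\begin{equation}\label{chart}
d\zeta+\mu\,d\psi+p\,dx .
\end{equation}
A \emph{twisting disc} for $\gamma$ is an embedded Legendrian disc
$\Delta\subset Y$ with $\Delta\cap M=\partial\Delta=\gamma\times\{0\}$ which
coincides near its boundary with
$$
C=\{x=\mu=\zeta=0,\ p\le0\}.
$$
Since $\gamma$ is non-separating, there is a closed $1$-form $\nu$ on $\Sigma$
which vanishes on the collars and equals $d\psi$ on the annulus. (Take a
multiple of the Poincar\'e dual of a curve meeting $\gamma$ once, and add an
exact form.) The form $d\zeta+h(\zeta)\nu$ is integrable for every function $h$.

\begin{lemma}\label{twist}
Let $\Delta$ be a twisting disc for $\gamma$, and let $U$ be a neighbourhood of
$\Delta\cup(\Sigma\times\{0\})$ in $Y$. There are a Dehn twist $\tau$ along
$\gamma$, of either prescribed handedness, and a function $h$, supported in
$(-\zeta_0,\zeta_0)$ and vanishing near $0$, with the following property.

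Let $M^\tau$ be obtained by cutting $M$ along $\Sigma\times\{0\}$ and regluing
by $\tau$. For every sufficiently small $\e>0$ there is an embedding
$M^\tau\to Y$ which realizes $d\zeta+\e h(\zeta)\nu$ on the reglued product. It
differs from the inclusion only on a part of this product, and it maps that part
into $U$.
\end{lemma}

\begin{proof}
\emph{Step 1: a model around the disc.}
Consider $\C^2\times\R$ with the contact form
$dz+|w_1|^2d\arg w_1+|w_2|^2d\arg w_2$, and put
$$
\mu=|w_1|^2-|w_2|^2,\qquad
(\psi_+,u_+)=\Bigl(\arg w_1,\frac{w_1w_2}{|w_1|}\Bigr),\qquad
(\psi_-,u_-)=\Bigl(-\arg w_2,\frac{w_1w_2}{|w_2|}\Bigr).
$$
The charts $(\psi_\pm,\mu,u_\pm,z)$ identify $\{w_1\ne0\}$ and $\{w_2\ne0\}$,
respectively, with the open subsets $\{|u|^2\pm\mu>0\}$ of
$$
P=S^1\times\R\times\C\times\R\ni(\psi,\mu,u,z).
$$
In both charts the contact form is $dz+\mu\,d\psi+\lambda_0$, where
$\lambda_0=|u|^2d\arg u$. On $\{\mu=0\}$ the change of charts is
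\begin{equation}\label{transition}
u_+=u_-=u,\qquad\psi_+=\psi_-+\arg u .
\end{equation}

The set $\Delta_0=\{w_2=\overline{w_1},\ |w_1|\le1,\ z=0\}
=\{\mu=z=0,\ w_1w_2\in[0,1]\}$ is a Legendrian disc. Near its boundary put
\begin{equation}\label{match}
\psi=\psi_+,\qquad x=\arg u_+,\qquad p=|u_+|^2-1,\qquad\zeta=z+x .
\end{equation}
Then the contact form becomes \eqref{chart} and $\Delta_0$ becomes $C$. By Lemma
\ref{nbhd}(ii), \eqref{match} extends to an identification of neighbourhoods of
$\Delta_0$ and $\Delta$. The compact sets
$$
Q=\{|\mu|\le\delta,\ |z|\le\delta,\
\operatorname{dist}(w_1w_2,[0,1])\le\delta\}
$$
shrink to $\Delta_0$ as $\delta\to0$. Fix $\delta\in(0,1)$ so small that $Q$
lies in the identified neighbourhood and in $U$, and that $Q\cap M$ and
$Q\cap\{|u_+|=1\}$ lie in the open set where \eqref{match} holds. We also
require that $\delta<\zeta_0$ and that $\Sigma\times[-\delta,\delta]$ lie in $U$
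and in the chart $T^*\Sigma\times\R$.

Put $\rho=\delta/10$. Let $h$ be an odd function with $|h|\le1$ which is
positive exactly on $(\rho,4\rho)$ and equals $1$ on $[2\rho,3\rho]$. For small
$\e$ the formula
$$
g(y,\zeta)=(\e h(\zeta)\nu_y,\ \zeta)\in T^*\Sigma\times\R
$$
defines a perturbation $g\colon M\to Y$ of the inclusion. It is an embedding
which realizes $d\zeta+\e h\nu$ on the product, and
\begin{equation}\label{inQ}
g(M)\cap Q=\{|u_+|=1,\ \mu=\e h(\zeta)\}\cap Q .
\end{equation}

\emph{Step 2: pushing the circle $|u|=1$ across the origin.}
Let $\chi\colon\R\to[0,1]$ be supported in $(-1,1)$ and equal to $1$ near $0$.
Let $k$ be supported in $(-\delta/4,1+\delta/4)$ and equal to $2(1+\delta/8)$ on
$[0,1+\delta/8]$. For small $\kappa>0$ put
$$
K(u)=\operatorname{Im}u\cdot k(\operatorname{Re}u)\,
\chi(\operatorname{Im}u/\kappa),\qquad \iota_{X_K}d\lambda_0=-dK .
$$
The field $X_K$ is tangent to the real axis, with velocity $-k/2$ there. So its
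time-one map $F$ satisfies $F(1+\delta/8)=0$. Both $K$ and $\lambda_0(X_K)$ are
$O(\kappa)$.

Let $\Phi$ be the time-one map on $P$ of the contact Hamiltonian
$H=\chi(\mu/\e)K(u)$. Its flow is given by
$$
\dot\mu=0,\qquad\dot u=\chi(\mu/\e)X_K,\qquad\dot\psi=\partial_\mu H,\qquad
\dot z=H-\mu\,\partial_\mu H-\chi(\mu/\e)\lambda_0(X_K).
$$
Thus $\Phi$ preserves the contact form and $\mu$. It moves only points with
$|\mu|<\e$ and $u\in\supp K$. It changes $z$ by $O(\kappa)$, uniformly in $\e$.
On $\{\mu=0\}$ we have
\begin{equation}\label{level}
\Phi(\psi,0,u,z)=(\psi,0,F(u),z+S(u)),
\end{equation}
where $F$ and $S$ do not depend on $\e$. We fix $\kappa$ so small that the
following hold for all small $\e$.
\begin{enumerate}
\item[(a)] $\Phi$ changes $z$ by less than $\rho/4$.
\item[(b)] If $|u_+|=1$, $|\mu|\le\e$, and $u_+$ or $u_-$ lies in $\supp K$,
then $|x|<\rho/4$.
\item[(c)] In either chart, a point with $|\mu|\le\e$, $u\in\supp K$ and
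$|z|\le4\rho$ lies in the interior of $Q$.
\end{enumerate}
For (b) note that $u_+$ and $u_-$ have the same argument and
$|u_-|^2=|u_+|^2+\mu$. For (c) note that
$w_1w_2=u_\pm(|u_\pm|^2\pm\mu)^{1/2}$ and $(1+\delta/4)^2<1+\delta$.

Write $\Phi_\pm$ for $\Phi$ read in the chart $\pm$, and put
$$
R_+=\Sigma\times[-\rho,3\rho],\qquad R_-=\Sigma\times[-3\rho,\rho].
$$
Define $g_\pm$ on $R_\pm$ to be $\Phi_\pm\circ g$ at points which $g$ maps into
$Q$, and $g$ elsewhere. This makes sense. Indeed, on $g(R_\pm)\cap Q$ we have
$\pm\mu\ge0$, and where $\mu=0$ we have $|u|=1$, so that $F(u)\ne0$. Hence
$|u|^2\pm\mu>0$ both before and after applying $\Phi$.

Since $|\mu|=\e$ for $2\rho\le|\zeta|\le3\rho$, only points with
$|\zeta|<2\rho$ are moved. By (a) and (b), a moved point satisfies
\begin{equation}\label{moved}
|\mu|\le\e,\qquad u_\pm\in\supp K,\qquad|z|\le5\rho/2
\end{equation}
before and after the move. By (c) it stays in the interior of $Q$. Therefore
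$g_\pm$ is a smooth embedding of $R_\pm$. It realizes $d\zeta+\e h\nu$ and equals
$g$ near $\zeta=\pm3\rho$ and near $\partial\Sigma$.

\emph{Step 3: gluing.}
For $|\zeta|\le\rho$ we have $\mu=0$. By \eqref{transition} and \eqref{level},
the expression of $\Phi_-$ in the chart $+$ on this level is
$$
(\psi,0,u,z)\longmapsto(\psi+\arg F(u)-\arg u,\ 0,\ F(u),\ z+S(u)).
$$
Consequently
$$
g_-(y,\zeta)=g_+(\tau(y),\zeta)\quad(|\zeta|\le\rho),\qquad
\tau(\psi,x)=\bigl(\psi+\arg F(e^{\sqrt{-1}x})-x,\ x\bigr),
$$
where $\tau$ is the identity away from $\gamma$. The point $F^{-1}(0)$ lies
outside the unit circle, so the image of that circle under $F$ has winding
number $0$ about the origin. Hence $\arg F(e^{\sqrt{-1}x})-x$ changes by $-2\pi$
as $x$ crosses the annulus. So $\tau$ is a Dehn twist along $\gamma$, and it is
independent of $\e$. The maps $g_+$, $g_-$ and the restriction of $g$ to
$M'=M\setminus(\Sigma\times(-3\rho,3\rho))$ now fit together to an immersion of
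$M^\tau$ realizing the required form.

We check that it is injective. Each of the three maps is injective, and nothing
is moved outside $Q$. Inside $Q$, the image of $\Sigma\times(\rho,3\rho]$ under
$g_+$ lies in $\{\mu>0\}$, and that of $\Sigma\times[-3\rho,-\rho)$ under $g_-$
lies in $\{\mu<0\}$. So $g_+(R_+)$ and $g_-(R_-)$ meet only in the glued part.
Finally, suppose that the image of a moved point lies in $g(M)$. By \eqref{inQ},
\eqref{moved} and (b), it satisfies $|\zeta|=|z+x|<3\rho$, so it is not in
$g(M')$. Thus we have an embedding.

If we replace $h$ by $-h$, we must use $\Phi_-$ on $R_+$ and $\Phi_+$ on $R_-$.
The gluing map is then $\tau^{-1}$, which has the other handedness.
\end{proof}

\subsection{Existence of twisting discs}
A \emph{framing} of a surface is a positive trivialization of its tangent
bundle. The \emph{winding number} of an oriented simple closed curve is the
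degree of its tangent vector with respect to the framing. If $\F$ is a foliation
of $S^3$, then $T\F$ has a trivialization, unique up to homotopy, which frames
every leaf.

\begin{lemma}\label{disc}
Let $M\subset S^5$ be isotopic to the standard $S^3$ and realize a foliation
$\F$. Let $\gamma_1,\dots,\gamma_m$ be curves as in \S2.3, lying in disjoint
products in $M$. If they have winding number zero, then they have mutually
disjoint twisting discs.
\end{lemma}

\begin{proof}
Let $\gamma$ be one of the curves, and let $\gamma'=C\cap\{p=-p_0\}$ for a small
$p_0>0$. The normal bundle of $M$ is $\ker\alpha/T\F$, which $d\alpha$
identifies with $T^*\F$. Under this identification $\gamma'$ is the push-off of
$\gamma$ along its conormal $-dx$. Since the winding number is zero, this normal
field is homotopic along $\gamma$ to the restriction of a nowhere vanishing
normal field on all of $M$. The push-off of $M$ along the latter is a $3$-sphere
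in $S^5\setminus M$. Hence $\gamma'$ is null-homotopic in $S^5\setminus M$, and
a collar in $C$ extends to a smooth map of a disc $D$ whose interior avoids $M$.

Next we extend the differential of the collar to a bundle monomorphism
$TD\to\ker\alpha$ with Lagrangian image. Trivialize $\ker\alpha$ as a Hermitian
bundle over the complement of a point which lies neither on $M$ nor on the disc.
Lagrangian frames form a space homotopy equivalent to $U(2)$. So the only
obstruction is the degree of the complex determinant of the image of a frame of
$TD$ along $\partial D$. This degree is unchanged if the frame is multiplied by
a loop of real matrices. We may therefore compute it with the frame
$(\partial_\psi,\partial_p)$ of $C$. Rotation in the $(x,p)$-plane deforms this
frame through Lagrangian frames into $(\partial_\psi,\partial_x)$, which is a
frame of $T\F$ along $\gamma$. That frame differs by a loop of real matrices
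from a frame of $T\F$ defined on the simply connected manifold $M$. So the
degree is zero and the monomorphism exists.

We now use the relative $h$-principle for Legendrian immersions
(\cite{Gromov}, \cite[\S16.1]{EM}). It states that a map of a disc which is
covered by such a monomorphism, and which is a Legendrian immersion with this
differential near the boundary, is homotopic to a Legendrian immersion relative
to a neighbourhood of the boundary. Apply it in the contact manifold
$S^5\setminus M$, to $D$ with a thinner collar removed. We obtain, for each
$\gamma_j$, an immersed Legendrian disc which equals $C$ near its boundary and
whose interior avoids $M$. Since $2+2<5$, a generic small Legendrian
perturbation away from the boundaries makes these discs embedded and mutually
disjoint.
\end{proof}

\subsection{The general case}
Let $\Sigma$ have genus at least $5$ and connected boundary. The homotopy
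classes of framings form an affine space over $H^1(\Sigma;\Z)$. As
$H^1(\Sigma,\partial\Sigma)\to H^1(\Sigma)$ is bijective, it makes no difference
below whether homotopies are fixed on the boundary. A Dehn twist along a curve
of winding number zero preserves the class of the framing. The winding number
plus $1$ defines a quadratic form on $H_1(\Sigma;\Z/2)$, whose Arf invariant is
called the Arf invariant of the framing. We quote two theorems.
\begin{enumerate}
\item[(F1)] Two framings with the same Arf invariant are related, up to
homotopy, by a diffeomorphism fixing the boundary
(Randal-Williams \cite[Theorem 2.9]{RW}).
\item[(F2)] The group of mapping classes which fix the boundary and preserve the
class of a framing is generated by the Dehn twists along non-separating curves
of winding number zero (Calderon and Salter \cite[Theorem B and \S4]{CS}).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{Main}]
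The normal bundle of a closed oriented $3$-manifold in $S^5$ has Euler class
zero, and $c_1(\ker\alpha)=0$. So a contact submanifold has $c_1=0$, as observed
by Kasuya \cite{Kasuya}.

Conversely, suppose that $c_1(\xi)=0$. Write $M=M(\varphi)$ for a supporting
open book whose page $\Sigma$ has connected boundary and genus $G\ge5$. By Lemma
\ref{forms}, $\xi$ is homotopic to $\ker\beta$, so $\ker\beta$ is a trivial
bundle. On $\Sigma_\varphi$ it is the tangent bundle of the pages. Hence
$\varphi$ preserves the class of some framing $V$ of $\Sigma$.

We first find an open book of the standard $S^3$ with the same framed page. For
$n=2,4$ let $A_n$ be the plumbing of a chain of $n$ positive Hopf bands, with
cores $c_1,\dots,c_n$. Let $(\Sigma,\varphi_0)$ be the boundary connected sum
either of $G$ copies of $A_2$, or of $A_4$ and $G-2$ copies of $A_2$. Both are
positive stabilizations of the disc, so both support the standard $S^3$.

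Let $V_0$ be the framing of the page given by the trivialization of $\ker\beta$
on $M(\varphi_0)$. Its class is $\varphi_0$-invariant. It is the only invariant
class, because $H_1(S^3)=0$ makes $\varphi_0^*-1$ invertible on
$H^1(\Sigma;\Z)$. The cores form a basis of $H_1(\Sigma;\Z)$, so there is a
framing for which they all have winding number zero. This framing is invariant,
since $\varphi_0$ is a product of twists along the cores. It is therefore $V_0$,
and the quadratic form of $V_0$ takes the value $1$ on every core. The
symplectic bases $(c_1,c_2)$ and $(c_1,c_2;\,c_1+c_3,c_4)$ modulo $2$ show that
$A_2$ and $A_4$ both have Arf invariant $1$. So our two choices have Arf
invariants $G$ and $G-1$ modulo $2$. Take the one that matches $V$. By (F1),
after conjugating $\varphi_0$, we may assume $V_0=V$. By (F2), $\varphi$ is
isotopic to
$$
\varphi_0\circ\tau_m\circ\dots\circ\tau_1,
$$
where each $\tau_j$ is a right- or left-handed Dehn twist along a non-separating
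curve $\gamma_j$ of winding number zero.

By Theorem \ref{Sphere}, the form $\beta$ on $M(\varphi_0)$ is realized by a
sphere in $S^5$ isotopic to the standard one. Choose
$0<t_1<\dots<t_m<2\pi$ and place $\gamma_j$ on the page $\{\theta=t_j\}$. These
pages have disjoint product neighbourhoods, with $\zeta=\theta-t_j$. Lemma
\ref{disc} gives disjoint twisting discs $\Delta_j$. Choose disjoint
neighbourhoods $U_j$ of the sets $\Delta_j\cup(\Sigma\times\{t_j\})$, and apply
Lemma \ref{twist} in each of them, with the handedness of $\tau_j$. As the $U_j$
are disjoint, the modifications do not interfere with each other.

The reglued manifold is the open book with monodromy
$\varphi_0\tau_m\cdots\tau_1$. We identify it with $M(\varphi)$ by a
diffeomorphism which preserves $\theta$, is the identity on the solid torus, and
does not depend on $\e$. For every small $\e>0$ we have obtained an embedding
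$f_1\colon M\to S^5$ realizing the integrable form
$$
\beta_\e=\beta+\e\sigma,\qquad\sigma=\sum_{j=1}^mh_j(\theta-t_j)\,\nu_j ,
$$
where $\sigma$ is independent of $\e$. Fix $\e$ small enough for Lemma
\ref{forms}, and as small as we please.

In each layer between consecutive pages $\{\theta=t_j\}$, the foliation is
tangent to the top and bottom and transverse to the $\theta$-intervals. So every
leaf in the layer covers $\Sigma$, reaches the collar, and spirals onto the
torus $\{r=1\}$. This torus is therefore the only compact leaf. This proves (2)
and the last sentence of the theorem.

Finally, consider the contact $5$-manifold $S^*M=(T^*M\setminus0)/\R_{>0}$ of
cooriented contact elements. A nowhere vanishing $1$-form $\omega$ defines a
section $[\omega]\colon M\to S^*M$, and this section realizes $\omega$. Both
$[\beta_\e]$ and $f_1$ realize $\beta_\e$. By Lemma \ref{nbhd}(i), there is a
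contact embedding $\Psi$ of a neighbourhood of $[\beta_\e](M)$ into $S^5$ with
$\Psi\circ[\beta_\e]=f_1$. Take $s_0$ in \eqref{family} so small that all the
sections $[\omega_t]$ lie in this neighbourhood, and put
$f_t=\Psi\circ[\omega_t]$. Then $f_t$ realizes $\omega_t$, and Lemma \ref{forms}
gives (1) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
If $M\subset S^5$ realizes a foliation $\F$, its normal bundle is $T^*\F$, so
$e(T\F)=0$. Conversely, every homotopy class of plane fields contains a positive
contact structure, by the theorem of Lutz and Martinet
(see \cite[Chapter 4]{Geiges}). If the Euler class vanishes, Theorem \ref{Main}
applies, and $\ker f_t^*\alpha$ ($0\le t\le1$) is a homotopy to a realized
foliation. Such a class exists on every $M$, since $M$ is parallelizable.
Lastly, $S^5$ minus a point is the standard contact $\R^5$, and a contact
dilation carries any compact subset of it into a given Darboux ball.
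\end{proof}

\begin{remark}
The existence of the contact embedding $f_0$ alone is not what is new in Theorem
\ref{Main}. After the work of Etnyre and Furukawa \cite{EF}, it was proved by
Pancholi and Pandit \cite{PP} when $H^2(M;\Z)$ has no $2$-torsion. Casals,
Pancholi and Presas \cite{CPP} established the existence $h$-principle for
codimension two contact embeddings. These results are not used above, and they
do not provide a foliated limit. Huang \cite{Huang2} $C^0$-approximates any
closed $3$-dimensional submanifold with trivial normal bundle by a coisotropic
one with cone singularities and a singular Legendrian foliation. Our
submanifolds and foliations have no singularities, but we prescribe neither
$f_0$ nor its isotopy class.

The identification $S^*S^3=(S^3\times S^3)/S^1$ behind Lemma \ref{graph} is
classical. Lemma \ref{forms} is a version of the deformations in \cite{Mori1}
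and \cite{Etnyre}. In Lemma \ref{twist} the middle leaf undergoes a Lagrangian
disc surgery, or mutation (\cite{Yau}, \cite{PT}), and the twist is the familiar
monodromy of the function $w_1w_2$. What we add is the use of holonomy to
interpolate between the leaves before and after the surgery by an embedded
foliated piece. The $h$-principle is used to find auxiliary Legendrian discs in
\cite{CPP} as well.
\end{remark}

\begin{remark}
Two different forms $\eta_\pm$ are used in \eqref{family} because at $r=1$ the
coefficient of $\omega\wedge d\omega$ is $s^2D_2$, which does not change sign
with $s$. The affine family in the arXiv version of \cite{Mori2} meets the same
difficulty for $t>1$. In the notation there, $x_t'y_t-x_ty_t'$ equals
$(1-t)^2u'(0)/2$ at $s=0$. The proof of Theorem \ref{Sphere} does not depend on
that family.
\end{remark}

\begin{remark}
Corollary \ref{Cor} does not extend from homotopy classes to individual
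foliations. If $f^*\alpha=g\omega$ with $g>0$ and $d\omega=0$, then $f/\sqrt g$
is a Lagrangian embedding in $\C^3$. By a theorem of Fukaya (see Irie
\cite{Irie}), a closed oriented prime Lagrangian submanifold of $\C^3$ is the
product of a circle and a surface. So the fibres of an oriented torus bundle
other than $T^3$ cannot be realized, although their Euler class vanishes. We do
not know whether the small holonomy term $\e\sigma$ in Theorem \ref{Main} can
always be removed, as it can in Theorem \ref{Sphere}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CS} A.~Calderon and N.~Salter,
\emph{Framed mapping class groups and the monodromy of strata of abelian
differentials}, J. Eur. Math. Soc. 25 (2023); arXiv:2002.02472.

\bibitem{CPP} R.~Casals, D.~M.~Pancholi and F.~Presas,
\emph{The Legendrian Whitney trick}, Geom. Topol. 25 (2021); arXiv:1908.04828.

\bibitem{EM} Y.~Eliashberg and N.~Mishachev,
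\emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48,
Amer. Math. Soc., 2002.

\bibitem{Etnyre} J.~B.~Etnyre,
\emph{Contact structures on $3$-manifolds are deformations of foliations},
Math. Res. Lett. 14 (2007), 775--779.

\bibitem{EF} J.~B.~Etnyre and R.~Furukawa,
\emph{Braided embeddings of contact $3$-manifolds in the standard contact
$5$-sphere}, J. Topol. 10 (2017), 412--446.

\bibitem{Geiges} H.~Geiges,
\emph{An introduction to contact topology}, Cambridge Univ. Press, 2008.

\bibitem{Giroux} E.~Giroux,
\emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions
sup\'erieures}, Proc. ICM (Beijing, 2002), Vol.~II, 405--414.

\bibitem{Gromov} M.~Gromov,
\emph{Partial differential relations}, Springer, 1986.

\bibitem{Huang1} Y.~Huang,
\emph{On Legendrian foliations in contact manifolds I: singularities and
neighborhood theorems}, arXiv:1306.6367.

\bibitem{Huang2} Y.~Huang,
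\emph{Existence of coLegendrians in contact $5$-manifolds}, arXiv:2006.11844.

\bibitem{Irie} K.~Irie,
\emph{Chain level loop bracket and pseudo-holomorphic disks},
J. Topol. 13 (2020), 870--938.

\bibitem{Kasuya} N.~Kasuya,
\emph{An obstruction for existence of codimension two contact embeddings in a
Darboux chart}, arXiv:1305.2423.

\bibitem{Mori1} A.~Mori,
\emph{A note on Thurston--Winkelnkemper's construction of contact forms on
$3$-manifolds}, Osaka J. Math. 39 (2002), 1--11.

\bibitem{Mori2} A.~Mori,
\emph{The Reeb foliation arises as a family of Legendrian submanifolds at the
end of a deformation of the standard $S^3$ in $S^5$},
C. R. Math. Acad. Sci. Paris 350 (2012), 67--70; arXiv:1111.0487.

\bibitem{PP} D.~M.~Pancholi and S.~Pandit,
\emph{Iso-contact embeddings of manifolds in co-dimension $2$},
arXiv:1808.04059.

\bibitem{PT} J.~Pascaleff and D.~Tonkonog,
\emph{The wall-crossing formula and Lagrangian mutations},
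Adv. Math. 361 (2020), 106850.

\bibitem{RW} O.~Randal-Williams,
\emph{Homology of the moduli spaces and mapping class groups of framed,
$r$-Spin and Pin surfaces}, J. Topol. 7 (2014), 155--186.

\bibitem{TW} W.~P.~Thurston and H.~E.~Winkelnkemper,
\emph{On the existence of contact forms},
Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem{Yau} M.-L.~Yau,
\emph{Surgery and isotopy of Lagrangian surfaces},
Proceedings of the Sixth International Congress of Chinese Mathematicians,
Vol.~II, International Press, 2017.

\end{thebibliography}

\end{document}
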